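\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U(1)}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathsf A}
\newcommand{\R}{\mathsf R}
\newcommand{\Mod}{\mathrm{Mod}([\F^\diamond])}
\newcommand{\Diff}{\mathrm{Diff}(\C,0)}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sfree}{S^{\mathrm{free}}}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\title[A short computation of the topological moduli space]{A short computation of the topological moduli space of a germ of holomorphic foliation}
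\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mar\'in, Mattei and Salem computed the topological moduli space of marked germs of foliations on $(\C^2,0)$ with prescribed Camacho-Sad indices and holonomy representations, and they built a finite dimensional family containing all its classes. We give a shorter proof of these results. The symmetries of a corner are found by an elementary factorization, and the global computation is a normalization along a spanning forest. It yields a single formula for all foliations of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a germ of singular holomorphic foliation on $(\C^2,0)$, dicritical or not, and let $\F^\sharp$ be the foliation it induces on the surface $M_\F$ of its minimal reduction. Throughout, $\F$ is a \emph{generalized curve}: no singular point of $\F^\sharp$ is a saddle-node. Each invariant component of the exceptional divisor carries Camacho-Sad indices and a holonomy representation. Mar\'in, Mattei and Salem \cite{MMS} determined the topological classes of marked foliations that share these data.

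\medskip
\noindent\textbf{MAIN RESULT} (\cite{MMS}). {\it Let $\F$ be non-degenerate, which is a generic condition.
\begin{enumerate}[(a)]
\item One analytic family, with a finite dimensional parameter space, contains every class of marked foliations having the divisor, the indices and the holonomy representations of $\F$.
\item These classes form an abelian group
\begin{equation}\label{formula}
\Big(F\oplus B\oplus\bigoplus_{j=1}^{\lambda}\C^*/\alpha_j^{\Z}\oplus(\C^*)^{\nu}\Big)\Big/Z,
\qquad B=\bigoplus_{j=1}^{\beta}B_j/\gamma_j^{\Z}.
\end{equation}
Here $F$ and $Z$ are finite, $\alpha_j\in\C^*$, each $B_j$ is a totally disconnected subgroup of $\U$, and $\gamma_j\in B_j$. The integers $\lambda,\nu,\beta$ are read from the positions and the local types of the singularities.
\end{enumerate}}
\medskip

The precise form of this result is the pair of Theorems C and D of \cite{MMS}, which rest on Theorem B of that paper. We prove all three, under the same letters, without using any statement of \cite{MMS}. Two observations shorten the proof.

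The first is local. At a singular point, let $X$ generate $\F^\sharp$. Every automorphism of the germ is the product of a map $p\mapsto\exp(a(p)X)(p)$ and of an automorphism preserving a coordinate. Maps of the first kind can be cut off with a bump function. Those of the second kind form the centralizer of the local holonomy. This factorization replaces the inverse systems of leaf spaces, the sets of suspension type and the hedgehogs used in \cite[\S5]{MMS}.

The second is combinatorial. We normalize the gluing data along a spanning forest rooted at the components with non-abelian holonomy. This gives \eqref{formula} for every foliation of finite type, with $Z$ finitely generated, and Theorems C and D are both read from it. The cohomology sequences of group-graphs, the exponential and disconnected group-graphs and the modified zones of \cite[\S\S3, 9, 10]{MMS} are not needed. The sequels \cite{MMS2,MMS3} keep the group-graph formalism, and \cite{MMS3} takes Theorem D as an input.

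\medskip
The plan of the proof belongs to \cite{MMS}: conjugate along each component, record the discrepancies at the corners, and deform them by flows. So do the notions of finite type and codimension and the use made of centralizers. Our forest argument extends their pruning of dead branches by the familiar device of fixing a gauge on a maximal tree. Flows with variable time are used to describe leaf-preserving automorphisms by Berthier, Cerveau and Meziani \cite{BCM}, and they occur over an annulus in \cite[\S5]{MMS}. That conjugacies can be glued across a node is due to Mar\'in and Mattei \cite[\S8.5]{MaMa}.

Two other results of \cite{MMS} concern the interpretation of the main result, and we neither use nor reprove them. One is the Krull density of non-degenerate foliations. The other is Theorem A: under two conditions called (TC) and (TR), topologically conjugate germs are equivalent for suitable markings. Forgetting the markings introduces a further quotient by a group of mapping classes \cite[Theorem A]{MMS3}. Thus \eqref{formula} classifies marked foliations, here as in \cite{MMS}.

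\section{Statement of results}

\subsection{Marked foliations and their moduli space}
Let $\E\subset M_\F$ be the exceptional divisor and $\Sigma\subset\E$ the singular set of $\F^\sharp$. The dicritical components of $\E$ are those that miss $\Sigma$. They are pairwise disjoint and everywhere transverse to $\F^\sharp$. For an invariant component $D$ we put $D^*=D\setminus\Sigma$, and we call $\mathrm{card}(D\cap\Sigma)$ its \emph{valency}.

At $s\in D\cap\Sigma$ there are coordinates in which $D=\{y=0\}$, the other separatrix is $\{x=0\}$, and $\F^\sharp$ is generated by
\begin{equation}\label{X}
X=x\partial_x+y\,b(x,y)\partial_y,\qquad \kappa:=b(0,0)\in\C^*\setminus\Q_{>0}.
\end{equation}
The number $\kappa$ is the Camacho-Sad index along $D$. A \emph{corner} is a point where two components meet. It is \emph{nodal} if it is singular with $\kappa$ real and positive. Corners and singular points are called \emph{special points}.

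A \emph{marked foliation} is a pair $(\G,g)$, where $\G$ is a generalized curve and $g:\E\to\E_\G$ is an orientation preserving homeomorphism that respects the singular sets and the intersection numbers. We write $\F^\diamond=(\F,\id)$, so the abstract marked divisor of \cite{MMS} is identified with $\E$.

Two marked foliations $(\G,g)$ and $(\G',g')$ are \emph{equivalent} if $\G^\sharp$ and $\G'^\sharp$ are conjugate by a germ of homeomorphism $\Phi:(M_\G,\E_\G)\to(M_{\G'},\E_{\G'})$ such that:
\begin{itemize}
\item $\Phi$ is holomorphic at the singular points other than the nodal corners;
\item $\Phi\circ g$ is isotopic to $g'$ relative to $\Sigma$.
\end{itemize}

\begin{defin}
The \emph{topological moduli space} $\Mod$ consists of the classes of those $(\G,g)$ that have, through $g$, the same Camacho-Sad indices as $\F$ and, for each invariant $D$, the same holonomy representation $\pi_1(D^*)\to\Diff$ up to conjugation.
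\end{defin}

From now on all marked foliations have these indices and representations. Conditions (TC) and (TR), assumed in \cite{MMS}, depend only on these data and play no role below.

\subsection{The cut-graph}
The \emph{cut-graph} $\A$ has the invariant components as vertices and the singular non-nodal corners as edges. It is a forest. We name the ends of each edge $s$, in any order, $s^-$ and $s^+$.

Let $H_D$ be the holonomy group of $D$, let $h_{D,s}\in H_D$ be the local holonomy around $s$, and let $C(\cdot)$ denote centralizers in $\Diff$. By Lemma~\ref{factor} below, the groups $C(h_{D,s})/\langle h_{D,s}\rangle$ at the two ends of an edge $s$ are canonically isomorphic to one group $S_s$. The inclusion $C(H_D)\subset C(h_{D,s})$ then gives a morphism $\rho_D^s:C(H_D)\to S_s$. The group $C=\prod_D C(H_D)$ acts on $S=\prod_sS_s$ by
\[
(a\cdot c)_s=\rho_{s^-}^s(c_{s^-})^{-1}\;a_s\;\rho_{s^+}^s(c_{s^+}).
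\]

\begin{thmm}\label{B}
There is a natural bijection $\Mod\simeq S/C$, which sends $[\F^\diamond]$ to the orbit of $1$.
\end{thmm}

The set $S/C$ is written $H^1(\A,\mathrm{Sym})$ in \cite{MMS}.

\subsection{Non-degenerate foliations}
A non-periodic germ $h\in\Diff$ has exactly one of four \emph{types}:
\begin{itemize}
\item[$(L^1)$] it is linearizable;
\item[$(L^0)$] $h'(0)$ is not a root of unity and $h$ is not linearizable;
\item[$(R^1)$] $h'(0)$ is a root of unity and $h$ is analytically normalizable;
\item[$(R^0)$] $h'(0)$ is a root of unity and $h$ is not analytically normalizable.
\end{itemize}
An edge is periodic, or has a given type, if its local holonomy does. We check in Section~\ref{seccent} that its two ends agree.

A \emph{singular chain} is a path in $\A$, with at least one edge, whose ends have valency at least $3$ and whose interior vertices have valency $2$. At an interior vertex the two local holonomies are inverse to each other. So the edges of a chain are all periodic or all of one type.

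\begin{defin}
The foliation $\F$ is \emph{non-degenerate} if $H_D$ is non-abelian whenever $D$ has valency at least $3$, and no singular chain is periodic.
\end{defin}

The definition in \cite{MMS} also asks for (TR).

\begin{thmm}\label{C}
If $\F$ is non-degenerate, then it has finite type and $\Mod$ is the group \eqref{formula}, with $F$ and $Z$ finite. The integers $\lambda$, $\nu$, $\beta$ count the singular chains of types $(L^1)$, $(R^1)$, $(L^0)$ respectively, and $F$ comes from the resonant chains. Moreover $\lambda+\nu$ is the codimension $\tau_\F$ defined below.
\end{thmm}

\begin{obs}\label{wording}
Each chain contributes the group $C(h)/\langle h\rangle$ of its local holonomy, in the proof of \cite{MMS} as in ours. The statement printed there leaves out two features of this group. For type $(R^1)$ it may add a cyclic factor to $F$. For type $(L^0)$ it is $B_j/\gamma_j^\Z$ and not $B_j$. Both features appear in \cite[\S9]{MMS}. The Appendix shows that the quotient by $\gamma_j^\Z$ cannot be dropped.
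\end{obs}

\subsection{Foliations of finite type}
A vertex $D$ is \emph{red} if $H_D$ is infinite, and an edge is \emph{red} if it is not periodic. The red elements form a subgraph $\R$ of $\A$. Consider a subtree $T$ of a connected component of $\A$. It is \emph{repulsive} if $H_D=\langle h_{D,s}\rangle$ for every vertex $D\notin T$ of that component, where $s$ is the edge leading from $D$ towards $T$. For such a pair $\rho_D^s$ is onto. This surjectivity is the form the condition takes in \cite[\S6]{MMS}, and it is all we use.

\begin{defin}
The foliation $\F$ has \emph{finite type} if, in each connected component of $\A$, either the red part is a nonempty repulsive subtree, or it is empty and some vertex is repulsive. We call this subtree, or one such vertex, the \emph{core} of the component.
\end{defin}

Let $\R^0\subset\R$ be the subgraph formed by the edges of types $(L^0)$ and $(R^0)$ and by the vertices $D$ such that $H_D$ preserves no nonzero holomorphic vector field. The \emph{codimension} of $\F$ is
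\[
\tau_\F=\operatorname{rank}H_1(\R/\R^0,\Z).
\]

A \emph{family} $(\G_t)$ over $P=\C^n$ is a germ along $\{0\}\times P$ of a one-dimensional holomorphic foliation of $\C^2\times P$, tangent to the fibers over $P$. It is \emph{SL-equisingular} if:
\begin{enumerate}[(1)]
\item successive blow-ups of sections over $P$ give the minimal reduction of every $\G_t$, and the singular set is then a disjoint union of sections;
\item the Camacho-Sad indices are constant;
\item locally on $P$, the holonomy representation of each invariant component is independent of $t$, in a transverse coordinate depending holomorphically on $t$.
\end{enumerate}
A marking of $\G_0$ then induces a marking of each $\G_t$ by continuity.

\begin{thmm}\label{D}
If $\F$ has finite type, then $\Mod$ is naturally an abelian group with identity $[\F^\diamond]$, and the following hold.
\begin{enumerate}[(a)]
\item There is an exact sequence
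\[
\Z^p\longrightarrow\C^{\tau_\F}\overset{\Lambda}{\longrightarrow}\Mod\overset{\Gamma}{\longrightarrow}\mathbf D\longrightarrow0,
\]
where $\mathbf D$ is a quotient of a finite product of totally disconnected subgroups of $\U$. It is finite if no edge has type $(L^0)$.
\item For each $i\in\mathbf D$ choose $(\F_i,f_i)$ with class in $\Gamma^{-1}(i)$. There are SL-equisingular families $(\F_{i,t})_{t\in\C^{\tau_\F}}$, with $\F_{i,0}=\F_i$, such that
\[
[\F_{i,t},f_{i,t}]=\Lambda(t)\cdot[\F_i,f_i]
\]
for the markings $f_{i,t}$ induced by $f_i$.
\end{enumerate}
\end{thmm}

We regard $\mathbf D$ as a discrete, hence totally disconnected, group, so that $\C^{\tau_\F}\times\mathbf D$ is a parameter manifold as in \cite{MMS3}. The quotient topology would not serve, because $\gamma_j^\Z$ is dense in $B_j$. Every class of $\Mod$ occurs in the family $(\F_{i,t})$, so Theorems~\ref{C} and~\ref{D} give the Main Result.

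Sections~\ref{seclocal} to~\ref{secreglue} prove Theorem~\ref{B}. Section~\ref{seccent} recalls the classical description of centralizers, and Section~\ref{secforest} computes $S/C$. Theorems~\ref{C} and~\ref{D} follow in Section~\ref{secend}.

\section{Symmetries of a reduced singularity}\label{seclocal}

Let $D$ be invariant. For $p\in D^*$ let $Q_p$ be the germ of the space of plaques at $p$; any transversal through $p$ parametrizes it. A path $\gamma$ in $D^*$ from $p$ to $q$ has a holonomy map $\hol_\gamma:Q_p\to Q_q$. A homeomorphism $\varphi$ that preserves $\F^\sharp$ and $D$ induces germs of homeomorphisms $\varphi_p:Q_p\to Q_{\varphi(p)}$, and
\[
\varphi_q\circ\hol_\gamma=\hol_{\varphi\circ\gamma}\circ\varphi_p.
\]

To avoid base points, we view $C(H_D)$ as the group of families $c=(c_p)_{p\in D^*}$ of holomorphic automorphisms of the $Q_p$ such that
\begin{equation}\label{flat}
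c_q\circ\hol_\gamma=\hol_\gamma\circ c_p\qquad\text{for every path $\gamma$ from $p$ to $q$.}
\end{equation}
Likewise $C(h_{D,s})$ is the group of such families over a small punctured disc $\Delta^*\subset D$ around $s$. The inclusion $C(H_D)\subset C(h_{D,s})$ is then restriction.

A map is \emph{fibered} if it preserves the coordinate $x$. The next lemma is due to Mattei and Moussu \cite{MM}, and we recall its proof.

\begin{lema}\label{MM}
Let $X$ and $X'$ have the form \eqref{X}, with the same $\kappa$. Let $\Theta$ be a fibered holomorphic conjugacy between their foliations, defined along a punctured disc of the $x$-axis and preserving that axis. Then $\Theta$ extends to a biholomorphism at the origin.
\end{lema}

\begin{proof}
Since $\Theta$ is fibered, $\Theta_*X=X'$.

Suppose that $\kappa$ is not a negative real number. By Poincar\'e's theorem we may change the second coordinates so that $X=X'=x\partial_x+\kappa y\partial_y$. The coefficient of $y^n$ in $y\circ\Theta$ is then a constant multiple of $x^{\kappa(1-n)}$. As $\kappa\notin\Q$, this forces
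\begin{equation}\label{linear}
\Theta(x,y)=(x,e^\mu y),\qquad\mu\in\C.
\end{equation}

Suppose that $\kappa<0$. Linearizing on the $y$-axis, we may assume $b=\kappa+O(x)$ for both fields. Fix a small $r>0$. For $0<|x|<r$ put $T=\log(r/|x|)$. Along the real trajectory of $X$ from $(x,y)$, the derivative of $\log|y|$ at time $t\le T$ is $\kappa+O(|x|e^t)$. So $|y|$ is multiplied by $e^{\kappa t}\le1$, up to a factor bounded above and below independently of $x$. The same estimate holds for $X'$. On the circle $|x|=r$ we have $y\circ\Theta=O(y)$. Hence
\[
\exp(-TX')\circ\Theta\circ\exp(TX)
\]
is defined and bounded on a set $\{0<|x|<r,\ |y|<\varepsilon\}$. Its value does not change when $T$ is replaced by a nearby constant, so it is holomorphic. It agrees with $\Theta$ along the punctured disc, and Riemann's theorem extends it across $x=0$. The same argument applies to $\Theta^{-1}$.
\end{proof}

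Fix $s\in D\cap\Sigma$ and put $h=h_{D,s}$. An element $c\in C(h)$ acts on the transversals $\{x=\mathrm{const}\}$. By Lemma~\ref{MM} it defines a fibered automorphism $\hat c$ of the germ of $\F^\sharp$ at $s$. The map $c\mapsto\hat c$ is an isomorphism onto the group of fibered automorphisms, and $\hat h=\exp(2\pi iX)$.

Let $\Aut_s$ be the group of germs of biholomorphisms at $s$ that preserve $\F^\sharp$ and each separatrix. For a holomorphic function germ $a$ at $s$, define the \emph{shift}
\[
\sigma_a(p)=\exp\big(a(p)X\big)(p).
\]
Since $X(s)=0$, it is defined near $s$ and has the same differential at $s$ as $\exp(a(s)X)$. Thus $\sigma_a\in\Aut_s$. The relation $\sigma_{a'}\circ\sigma_a=\sigma_{a+a'\circ\sigma_a}$ shows that the shifts form a group. Multiplying $X$ by a unit only changes the time of its flow, holomorphically. So this group depends on the foliation alone, and it is normal in $\Aut_s$. We define
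\[
S_s=\Aut_s/\{\text{shifts}\}.
\]
This definition is symmetric in the two separatrices.

\begin{lema}\label{factor}
The map $c\mapsto\hat c$ induces an isomorphism $C(h)/\langle h\rangle\simeq S_s$. If the class of $\varphi\in\Aut_s$ corresponds to that of $c$, then
\begin{equation}\label{read}
\hol_\delta^{-1}\circ\varphi_p\in c_p\langle h_p\rangle
\end{equation}
for every $p\in\Delta^*$ close to $s$ and every path $\delta$ in $\Delta^*$ from $p$ to $\varphi(p)$. In particular the isomorphism does not depend on the coordinates.
\end{lema}

\begin{proof}
Since $\varphi$ preserves $\{x=0\}$, we can write $x\circ\varphi=xe^a$. Also $x\circ\sigma_a=xe^a$. Hence $\varphi\circ\sigma_a^{-1}$ is fibered, and $\varphi=\hat c\circ\sigma_a$ for some $c\in C(h)$. A shift $\sigma_a$ is fibered exactly when $a$ is a constant in $2\pi i\Z$, and these shifts are the powers of $\hat h$. This gives the isomorphism.

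On $Q_p$, the shift $\sigma_a$ acts as the holonomy of the path $t\mapsto\sigma_{ta}(p)$, $0\le t\le1$. For this path $\hol_\delta^{-1}\circ\varphi_p=c_p$. Any other path in $\Delta^*$ changes the result by a power of $h_p$.
\end{proof}

\section{Conjugacies along the components}\label{secsystems}

We use freely the following elementary fact. Compatible germs of homeomorphisms at the points of a compact set, which are together injective on that set, define a germ of homeomorphism along it.

\begin{defin}
A \emph{system} for $(\G,g)$ is a family of germs of homeomorphisms $\psi_D:(M_\F,D)\to(M_\G,g(D))$, one for each component $D$ of $\E$, such that:
\begin{itemize}
\item $\psi_D$ conjugates the foliations and the exceptional divisors;
\item $\psi_D$ is holomorphic at the special points;
\item $\psi_D|_D$ is isotopic to $g|_D$ relative to the special points.
\end{itemize}
Its \emph{gluing datum} $a(\psi)\in S$ has as its $s$-component the class of $\psi_{s^-}^{-1}\circ\psi_{s^+}\in\Aut_s$.
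\end{defin}

\begin{lema}\label{exist}
Every $(\G,g)$ has a system. If $\psi$ is a system and $c\in C$, then $a(\psi)\cdot c$ is the gluing datum of another system for $(\G,g)$.
\end{lema}

\begin{proof}
After an isotopy, $g$ is a diffeomorphism on each component and is holomorphic near the special points.

Let $D$ be invariant. A conjugacy of the holonomy representations spreads along paths to biholomorphisms $u_p:Q_p\to Q_{g(p)}$, $p\in D^*$, which commute with the holonomy maps. Choose smooth tubular projections onto $D$ and $g(D)$. Near each special point, take them to be holomorphic coordinate projections having the other separatrix, or the adjacent dicritical component, as a fiber. Let $\psi_D$ send the fiber over $p$ to the fiber over $g(p)$ by $u_p$. This is a smooth conjugacy along $D^*$, holomorphic wherever $g$ and the projections are. The indices agree, so Lemma~\ref{MM} extends it to the singular points.

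Let $D$ be dicritical. The leaves fiber a neighborhood of $D$ over $D$. Locally over $D$, identify this fibration holomorphically with the normal bundle, by maps with identity derivative along the fibers. Average these maps with a partition of unity that is constant near the corners. This identifies the germ along $D$ with the germ of the normal bundle along its zero section, smoothly, and holomorphically near the corners. Do the same for $g(D)$. The two normal bundles have the same degree, so a smooth $\C$-linear isomorphism between them covers $g$. After multiplication by a nowhere vanishing function, it is holomorphic near the corners. This defines $\psi_D$. It respects the adjacent components because they are leaves.

For the second assertion, apply the first construction with $\G=\F$, $g=\id$ and $u=c_D$. It gives an automorphism $\hat c_D$ along $D$, whose class at each edge $s$ is $\rho_D^s(c_D)$. Replacing $\psi_D$ by $\psi_D\circ\hat c_D$ turns $a(\psi)$ into $a(\psi)\cdot c$.
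\end{proof}

\begin{lema}[Gluing]\label{glue}
If $(\G,g)$ and $(\G',g')$ have systems $\psi$ and $\psi'$ with $a(\psi)=a(\psi')$, then they are equivalent.
\end{lema}

\begin{proof}
We work on $M_\G$ and omit $g$ from the notation. Put $\Phi_D=\psi'_D\circ\psi_D^{-1}$. Consider a corner $s=D\cap D'$, where $D$ is the dicritical component if there is one. The germ $\varphi=\Phi_D^{-1}\circ\Phi_{D'}$ at $s$ is holomorphic.

We construct a germ of homeomorphism $\theta$ along $D$ that preserves the foliation and the divisor and has these properties:
\begin{itemize}
\item it is the identity along the complement of a small disc of $D$ around $s$;
\item $\theta|_D$ is isotopic to the identity relative to the special points;
\item it agrees with $\varphi$ near every point of $D'\setminus\{s\}$ close to $s$;
\item it equals $\varphi$ near $s$, unless $s$ is nodal.
\end{itemize}
Once $\Phi_D$ is replaced by $\Phi_D\circ\theta$ for every corner, the $\Phi_D$ fit together into an equivalence.

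\smallskip
\emph{a) The corner is an edge.} The hypothesis says that $\varphi$ is a shift $\sigma_a$. The isotopy $\sigma_{ta}$, $0\le t\le1$, is generated by the time-dependent field $(a\circ\sigma_{ta}^{-1})X$. Multiply this field by a bump function equal to $1$ near $s$. It remains tangent to the leaves, and we take for $\theta$ its time-one map.

\smallskip
\emph{b) The component $D$ is dicritical.} Take coordinates with $D=\{y=0\}$ and leaves $\{x=\mathrm{const}\}$. The linear part of $\varphi$ is diagonal. Join $\varphi$ to its linear part by $t^{-1}\varphi(tx,ty)$, and then to the identity through diagonal maps. This path preserves the foliation and both axes, so it is generated by fields $\xi_t(x)\,x\partial_x+\eta_t(x,y)\,y\partial_y$. Multiply them by a bump function of $x$ alone. Their flow still preserves the foliation and the axes, and it provides $\theta$.

\smallskip
\emph{c) The corner is nodal.} By Lemma~\ref{factor} and \eqref{linear}, in linearizing coordinates $\varphi$ is the product of a shift and of a map $(x,e^\mu y)$. The shift is cut off as in a). For the other factor, note that $w=\log|y|-\kappa\log|x|$ is constant on the leaves. Choose a smooth real function $\chi$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $|\mu\chi'|<1$. Put
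\[
\theta_0(x,y)=\big(x,\;e^{\mu\chi(w)}y\big).
\]
This map commutes with the flow of $X$, and it acts on $w$ by the increasing bijection $w\mapsto w+\chi(w)\operatorname{Re}\mu$. The factor $e^{\mu\chi(w)}$ and its inverse are bounded, so $\theta_0$ is a homeomorphism, also at the origin. Because $\kappa>0$, it is the identity near each point of $D\setminus\{s\}$ and equals $(x,e^\mu y)$ near each point of $D'\setminus\{s\}$. Its product with the cut-off shift is the required $\theta$.
\end{proof}

\begin{prop}\label{classify}
Let $\psi$ and $\psi'$ be systems for $(\G,g)$ and $(\G',g')$. These marked foliations are equivalent if and only if $a(\psi)$ and $a(\psi')$ lie in the same $C$-orbit.
\end{prop}

\begin{proof}
Sufficiency follows from Lemmas~\ref{exist} and~\ref{glue}.

Conversely, let $\Phi$ be an equivalence and put $\Theta_D=\psi_D'^{-1}\circ\Phi\circ\psi_D$. At each edge $s$,
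\[
\psi_{s^-}^{-1}\circ\psi_{s^+}=\Theta_{s^-}^{-1}\circ\big(\psi_{s^-}'^{-1}\circ\psi'_{s^+}\big)\circ\Theta_{s^+}.
\]
So it suffices to find, for each vertex $D$ having an edge, an element $c\in C(H_D)$ such that $\Theta=\Theta_D$ has class $\rho_D^s(c)$ at every edge $s$ of $D$.

Choose an isotopy from $\id_D$ to $\Theta|_D$ fixing $D\cap\Sigma$. Let $\delta_p$ be the track of $p\in D^*$, and put
\[
c_p=\hol_{\delta_p}^{-1}\circ\Theta_p.
\]
If $\gamma$ goes from $p$ to $q$, then $\gamma$ followed by $\delta_q$ is homotopic in $D^*$ to $\delta_p$ followed by $\Theta\circ\gamma$. Hence the germs of homeomorphisms $c_p$ satisfy \eqref{flat}.

Let $s$ be an edge of $D$. The isotopy fixes $s$, so $\delta_p\subset\Delta^*$ when $p$ is close to $s$. Since $\Theta$ is holomorphic at $s$, such a $c_p$ is holomorphic. By \eqref{flat} all the $c_p$ are, so $c\in C(H_D)$. By \eqref{read} the class of $\Theta$ in $S_s$ is $\rho_D^s(c)$.
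\end{proof}

\section{Equisingular families and proof of Theorem~\ref{B}}\label{secreglue}

One construction gives both the surjectivity in Theorem~\ref{B} and the families of Theorem~\ref{D}. It uses two standard results, in which $P=\C^n$.
\begin{itemize}
\item Let a closed smooth hypersurface of a complex manifold be isomorphic to $\mathbb P^1\times P$, with normal bundle of degree $-1$ on each $\mathbb P^1\times\{t\}$. Then it is the exceptional divisor of the blow-up of a manifold along a copy of $P$ \cite{Nakano,FN}. For $n=0$ this is Castelnuovo's criterion.
\item A closed Stein submanifold has a Stein neighborhood \cite{Siu}, and every holomorphic vector bundle on $P$ is trivial \cite{Grauert}.
\end{itemize}

\begin{prop}\label{reglue}
Let $\psi$ be a system for $(\G,g)$, with gluing datum $a$. For each edge $s$, let $c_s(t)\in C(h_{s^-,s})$ depend holomorphically on $t\in P=\C^n$, $n\ge0$. Then there is an SL-equisingular family of marked foliations $(\G_t,g_t)$ having systems with gluing data $(c_s(t)\,a_s)_s$. If every $c_s(0)$ is the identity, we can take $(\G_0,g_0)=(\G,g)$.
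\end{prop}

\begin{proof}
\emph{Step 1: cutting and regluing.} For each edge $s$, carry the coordinates \eqref{X} and the maps $\hat c_s(t)$ to $M_\G$ by $\psi_{s^-}$. We get fibered automorphisms $k_{s,t}$ of $\G^\sharp$ along a fixed disc $\{|x|\le3\varepsilon\}$ of $g(s^-)$. They are the identity on that disc. The map $k_s(p,t)=(k_{s,t}(p),t)$ is holomorphic near $\{\varepsilon\le|x|\le3\varepsilon,\ y=0\}\times P$, because there it is obtained from $c_s(t)$ by holonomy transport.

Cut $\E_\G$ along the circles $|x|=2\varepsilon$. Enlarge the pieces so that they overlap on the annuli $\varepsilon<|x|<3\varepsilon$, and take neighborhoods of their products with $P$ in $M_\G\times P$. Shrink these neighborhoods so that, over each annulus, the inner one lies in the domain of $k_s$ and the outer one lies in its range. Now glue the inner one to the outer one by $k_s$. The graph of this identification is closed, because $k_s$ preserves $x$. So the result is a Hausdorff manifold $\mathcal M$. It has a submersion to $P$, a divisor $\E_\G\times P$, and a foliation tangent to the fibers $M_t$.

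For each component $D$ define $j_{D,t}:(M_\G,g(D))\to M_t$ as $k_{s,t}^{-1}$ inside each circle drawn on $g(D)$, and as the identity elsewhere. It is a holomorphic conjugacy along $g(D)$, equal to the identity on $g(D)$. So the self-intersections, the indices and the holonomy representations are those of $\G$. The maps $j_{D,t}\circ\psi_D$ form a system, whose transition at an edge $s$ is
\[
\psi_{s^-}^{-1}\circ k_{s,t}\circ\psi_{s^+}=\hat c_s(t)\circ\psi_{s^-}^{-1}\circ\psi_{s^+}.
\]
Every loop of $g(D^*)$ can be pushed off the small discs, into a region where the family is a product. This gives condition (3) of SL-equisingularity.

\smallskip
\emph{Step 2: contraction.} Contract the components of $\E_\G\times P$ one at a time, reversing the order of the reduction of $\G$. At each stage the map to $P$ descends and the center is a section of it, so each fiber undergoes an ordinary blow-down. We end with a submersion $\pi:N\to P$ and a section $P_0\subset N$.

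The conormal bundle of $P_0$ is trivial. By Cartan's Theorem B on a Stein neighborhood, a frame of it lifts to functions $z_1,z_2$ vanishing on $P_0$. Then $(z_1,z_2,\pi)$ identifies the germ $(N,P_0)$ with $(\C^2\times P,\{0\}\times P)$. The slope $dz_2/dz_1$ of the foliation extends meromorphically across $P_0$, which has codimension $2$. This defines the family $(\G_t)$, and $g$ marks each of its members.

A reduction is minimal when no $(-1)$-curve can be contracted while keeping the foliation reduced. This depends only on the germs along the components. So the maps $j_{D,t}$ show that $M_t$ is the minimal reduction of $\G_t$, and the family is SL-equisingular.

If every $c_s(0)$ is the identity, then $M_0=M_\G$ as foliated germs. So $\G_0$ differs from $\G$ by a change of coordinates of $(\C^2,0)$, which we undo in every fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{exist} and Proposition~\ref{classify}, the gluing datum gives a well-defined injection $\Mod\to S/C$. The identity system of $\F^\diamond$ has datum $1$. Proposition~\ref{reglue}, applied to this system with $n=0$, gives surjectivity.
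\end{proof}

\section{Centralizers}\label{seccent}

We recall the classical description of $C(h)$ for a non-periodic $h\in\Diff$. See \cite[Proposition 1.3.2 and Corollary 2.8.2]{Loray} and \cite[\S3]{AO}.
\begin{itemize}
\item If $h'(0)$ is not a root of unity, then $c\mapsto c'(0)$ embeds $C(h)$ in $\C^*$. This map is onto for type $(L^1)$.
\item If $h'(0)$ is a root of unity, then the formal centralizer of $h$ is $\langle\ell\rangle\times\exp(\C Y)\simeq\Z/m\Z\times\C$, where $\ell$ has finite order $m$ and $Y$ is a formal vector field. For type $(R^1)$ both $\ell$ and $Y$ converge. For type $(R^0)$ the convergent elements of $\exp(\C Y)$ form an infinite cyclic group (Baker, \'Ecalle, Liverpool).
\end{itemize}
In particular \emph{$C(h)$ is abelian}.

For type $(L^0)$, no element $c\in C(h)$ has type $(L^1)$, since $h\in C(c)$ would then be linearizable. By the linearization theorems of Koenigs and Siegel, the image $B_h$ of $C(h)$ in $\C^*$ is therefore a proper subgroup of $\U$. It contains no arc, so it is totally disconnected.

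For type $(R^1)$, the image of $\exp(\C Y)$ in $C(h)/\langle h\rangle$ is isomorphic to $\C^*$ and has finite cyclic quotient. Being divisible, it is a direct summand.

We obtain the following table, in which $\alpha=h'(0)$. The last column says whether $C(h)$ contains the flow of a nonzero holomorphic vector field.
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{type}&C(h)/\langle h\rangle&\text{flow}\\ \hline
(L^1)&\C^*/\alpha^\Z&\text{yes}\\
(R^1)&\C^*\oplus\text{finite cyclic}&\text{yes}\\
(L^0)&B_h/\alpha^\Z&\text{no}\\
(R^0)&\text{finite}&\text{no}
\end{array}
\end{equation}

We can now check that the two ends of an edge $s$ give it the same type. By Lemma~\ref{MM}, either local holonomy is linearizable exactly when the singularity is. Its multiplier is a root of unity exactly when $\kappa\in\Q$. These two properties distinguish the periodic case, type $(L^1)$, type $(L^0)$ and the resonant types. Finally $(R^0)$ differs from $(R^1)$ by the finiteness of $S_s$.

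\begin{lema}\label{vertex}
Let $D$ be a vertex of $\A$.
\begin{enumerate}[(i)]
\item If $H_D$ is non-abelian, then $C(H_D)$ is finite and $D\in\R^0$.
\item If $H_D$ is abelian and $s$ is a red edge of $D$, then $\rho_D^s$ is onto with cyclic kernel. Moreover $D\in\R^0$ if and only if $s\in\R^0$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Every $c\in C(H_D)$ is periodic, for otherwise $H_D\subset C(c)$ would be abelian. A nontrivial commutator $k\in H_D$ is tangent to the identity, hence non-periodic. So $D$ is red, and $C(H_D)$ is a torsion subgroup of $C(k)\subset\Z/m\Z\times\C$. It is therefore finite and contains no flow.

(ii) The abelian group $C(h_{D,s})$ contains $H_D$, so $C(H_D)=C(h_{D,s})$. Both assertions follow, the second from \eqref{table}.
\end{proof}

\section{The moduli space of a foliation of finite type}\label{secforest}

Suppose that $\F$ has finite type. Call \emph{roots} the vertices with non-abelian holonomy. In a connected component of $\A$ that has no such vertex, choose one vertex of the core as its root. All roots lie in the cores.

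For every other vertex $D$, choose a shortest path to the set of roots. Let $e(D)$ be its first edge, and call the other end of $e(D)$ the \emph{parent} of $D$. The parent is closer to the roots than $D$, so the map $e$ is injective. An edge outside the image of $e$ is called \emph{free}. This forest has three properties.
\begin{enumerate}[(F1)]
\item \emph{Each $\rho_D^{e(D)}$ is onto, and its kernel is cyclic if $D$ is red.} If $D$ is outside the core, then $e(D)$ leads towards the core, which is repulsive. If $D$ is in the core, then $e(D)$ is red and Lemma~\ref{vertex}(ii) applies.
\item \emph{Free edges are red.} An edge outside the core is $e(D)$ for its end $D$ farther from the core.
\item \emph{A component with only one root has no free edge.} A tree has one edge fewer than it has vertices.
\end{enumerate}

Let $\Sfree\subset S^{\mathrm{red}}\subset S$ be the products of the $S_s$ over the free edges and over the red edges respectively. Both groups are abelian.

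\begin{teo}\label{main}
There is a unique group structure on $S/C$ for which $S^{\mathrm{red}}\to S/C$ is a morphism. For this structure
\[
S/C\simeq\Sfree/Z,
\]
where $Z$ is finitely generated. Exactly $\tau_\F$ free edges have type $(L^1)$ or $(R^1)$.
\end{teo}

By Theorem~\ref{B} and \eqref{table}, $\Mod$ is thus of the form \eqref{formula}, with $F$ finite and $Z$ finitely generated. Here $\lambda$, $\nu$, $\beta$ count the free edges of types $(L^1)$, $(R^1)$, $(L^0)$.

\begin{proof}
\emph{Step (i): normalization.} Let $a\in S$. Put $c_D=1$ at the roots. Treat the other vertices in order of increasing distance from the roots. By (F1) we can choose each $c_D$ so that $(a\cdot c)_{e(D)}=1$. Hence every orbit meets $\Sfree$.

An element $c\in C$ sends a point of $\Sfree$ into $\Sfree$ exactly when it belongs to the subgroup
\[
K=\big\{c\in C:\ \rho_{s^-}^s(c_{s^-})=\rho_{s^+}^s(c_{s^+})\text{ for every non-free edge }s\big\}.
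\]
Since $\Sfree$ is abelian, the map $c\mapsto1\cdot c$ is a morphism $K\to\Sfree$, and $c$ acts by translation by $1\cdot c$. Let $Z$ be the image of this morphism. Then $S/C=\Sfree/Z$.

Let $a,a'\in S^{\mathrm{red}}$, and suppose that $a\cdot c$ and $a'\cdot c'$ lie in $\Sfree$. Then
\[
(aa')\cdot(cc')=(a\cdot c)(a'\cdot c').
\]
This holds on the red edges by commutativity, and both sides equal $1$ on the other edges. So the surjection $S^{\mathrm{red}}\to\Sfree/Z$ is a morphism. In particular the group structure does not depend on the forest.

\smallskip
\emph{Step (ii): finite generation.} By (F3) we need only consider components whose roots are non-abelian. Let $K_D$ be the projection of $K$ to $C(H_D)$. At a root it is finite, by Lemma~\ref{vertex}(i). For another vertex $D$, with parent $D'$, the definition of $K$ gives
\begin{equation}\label{parent}
\rho_D^{e(D)}(K_D)=\rho_{D'}^{e(D)}(K_{D'}).
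\end{equation}
If $D$ is red, then so is $D'$, and $\rho_D^{e(D)}$ has cyclic kernel. By induction $K_D$ is finitely generated for every red $D$. By (F2), $Z$ is contained in the finitely generated abelian group
\begin{equation}\label{bound}
\prod_{s\text{ free}}\rho_{s^-}^s(K_{s^-})\,\rho_{s^+}^s(K_{s^+}).
\end{equation}

\smallskip
\emph{Step (iii): the codimension.} We have $\tau_\F=\operatorname{rank}H_1(\R,\R^0)$, which is a sum over the components of $\A$.

Suppose that a component has no non-abelian vertex. By Lemma~\ref{vertex}(ii) and connectedness, its red part is contained in $\R^0$ or disjoint from it. It contributes $0$ to $\tau_\F$, and it has no free edge.

In any other component, the red part is a tree that meets $\R^0$, since the roots lie in $\R^0$. By the Euler characteristic, its contribution is the number of its edges outside $\R^0$ minus the number of its vertices outside $\R^0$. By Lemma~\ref{vertex}(ii), $e$ matches these vertices bijectively with the non-free red edges outside $\R^0$. The difference therefore counts the free edges outside $\R^0$. These are the free edges of types $(L^1)$ and $(R^1)$.
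\end{proof}

\section{Proofs of Theorems~\ref{C} and~\ref{D}}\label{secend}

\begin{proof}[Proof of Theorem~\ref{C}]
If $D$ has valency at most $2$, then each of its local holonomies generates $H_D$. So $D$ and its edges are all red or all non-red, and the maps $\rho_D^s$ all have the same kernel $H_D$.

Consider a component of $\A$ with no vertex of valency at least $3$. It is entirely red or has no red element, and each of its subtrees is repulsive. It has no singular chain and no free edge.

In any other component, the vertices of valency at least $3$ span a subtree $T$, whose edges are those of the singular chains. By non-degeneracy $T$ is red. The rest of the component consists of paths attached to $T$, made of vertices of valency at most $2$. Each such path, with its attaching edge, is entirely red or has no red element. So the red part is connected and repulsive. Hence $\F$ has finite type.

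In this second case the roots are the vertices of valency at least $3$, and no edge outside $T$ is free. A singular chain with $n$ edges has $n-1$ interior vertices, and its non-free edges are their images under $e$. So each singular chain contains exactly one free edge. Theorem~\ref{main} and \eqref{table} now give \eqref{formula}, with the stated $\lambda,\nu,\beta$ and with $\lambda+\nu=\tau_\F$.

It remains to see that $Z$ is finite. At a non-abelian root all the groups $\rho_D^s(K_D)$ are finite. At a vertex $D$ that is not a root they are isomorphic to one another, because the $\rho_D^s$ have the same kernel. By \eqref{parent} and induction they are all finite. So the group \eqref{bound} is finite, and it contains $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The group structure is given by Theorems~\ref{B} and~\ref{main}.

(a) Put $\tau=\tau_\F$, and let $s_1,\dots,s_\tau$ be the free edges of types $(L^1)$ and $(R^1)$. The centralizer of the local holonomy at $s_j$, on the side $s_j^-$, contains a flow $\exp(\C Y_j)$. The morphism $t\mapsto\exp(tY_j)$ maps $\C$ onto the summand $\C^*/\alpha^\Z$ or $\C^*$ of $S_{s_j}$, with finitely generated kernel. Let $\Lambda$ be the composition
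\[
\C^\tau\longrightarrow\prod_{j=1}^\tau S_{s_j}\subset\Sfree\longrightarrow\Sfree/Z\simeq\Mod.
\]
Both arrows have finitely generated kernel. So $\ker\Lambda$ is finitely generated, and it is the image of some $\Z^p$.

Let $\Gamma$ be the projection onto $\mathbf D=\operatorname{coker}\Lambda$. This group is a quotient of $F\oplus B$. Since $F$ is a product of finite cyclic groups, $\mathbf D$ is a quotient of a finite product of totally disconnected subgroups of $\U$. It is finite when $\beta=0$.

(b) By Lemma~\ref{exist} and Step (i) of the proof of Theorem~\ref{main}, $(\F_i,f_i)$ has a system whose gluing datum $a$ lies in $\Sfree$. Apply Proposition~\ref{reglue} to it, with $P=\C^\tau$, with $c_{s_j}(t)=\exp(t_jY_j)$, and with $c_s(t)=\id$ at the other edges. We obtain an SL-equisingular family $(\F_{i,t},f_{i,t})$ that starts at $(\F_i,f_i)$. Its gluing data $(c_s(t)a_s)_s$ lie in $\Sfree$ and represent $\Lambda(t)\cdot[\F_i,f_i]$.
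\end{proof}

\section{Appendix}

This section justifies the last sentence of Remark~\ref{wording} and is not used elsewhere. The construction follows the approximation scheme by which P\'erez-Marco produced large centralizers \cite{PM}; see also \cite{Biswas}.

\begin{prop}
There is a germ $h$ of type $(L^0)$ such that $C(h)/\langle h\rangle$ contains $(\Q/\Z)^2$.
\end{prop}

\begin{proof}
We define entire functions $u_n=z+O(z^2)$ without critical points, and integers $q_n$, starting from $u_0=z$ and $q_0=1$. Given $u_{n-1}$, the field $Y_n=2\pi i\,(u_{n-1}/u_{n-1}')\partial_z$ is entire. Choose a multiple $q_n$ of $2^n\,n!\,q_{n-1}$ so large that
\[
|\exp(tY_n)(z)-z|\le2^{-n-1}\qquad\text{for }|z|\le1,\quad0\le t\le n!/q_n.
\]
Then put
\[
u_n(z)=\int_0^{u_{n-1}(z)}\exp(b_nv^{q_n})\,dv,
\]
with $b_n$ so large that the coefficient of $z^{q_n+1}$ in $u_n$ has modulus at least $n^{q_n}$. Since $u_n=u_{n-1}+O(z^{q_n+1})$, the $u_n$ tend to a formal series $u$, and $u$ diverges.

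Consider the formal maps $r_t=u^{-1}\circ(e^{2\pi it}u)$. All the integrals from the $n$-th on commute with the rotation of order $q_n$. Hence $r_t=\exp(tY_n)$ for $t\in q_n^{-1}\Z$, and $r_t$ converges for every $t\in\Q$.

The number $\omega=\sum_{n\ge1}n!/q_n$ is irrational, because $q_N\omega$ is an integer plus a number in $(0,2^{-N}]$. Fix $k\ge1$. The successive compositions of the maps $r_{n!/(kq_n)}$, $n\ge k$, converge uniformly on $|z|<1/2$. Their limit is $r_t$ with $t\equiv\omega/k$ modulo $\Q$. So $r_t$ converges for all $t\in\Q+\Q\omega$.

Take $h=r_\omega$. It is not linearizable, since its formal linearizing coordinate $u$ is unique up to a scalar and diverges. The group $C(h)/\langle h\rangle$ contains $(\Q+\Q\omega)/(\Z+\Z\omega)$.
\end{proof}

Consider a non-degenerate foliation whose only singular chain has this local holonomy. Such foliations come from the realization theorems \cite{PMY,LN}, as in \cite[\S8, Example 4]{MMS}. By Theorem~\ref{C}, its moduli group contains $(\Z/q\Z)^2$ for all large primes $q$. No group $(F\oplus B_1)/Z$, with $F$ and $Z$ finite and $B_1\subset\U$, has this property.

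\end{document}
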